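\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper, margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}[1]{{\rm H}(#1)}
\newcommand{\POT}[1]{\mathcal{P}(#1)}
\newcommand{\Col}[2]{{\rm Col}(#1,#2)}
\newcommand{\tc}[1]{{\rm tc}(#1)}
\newcommand{\LL}{{\rm L}}
\newcommand{\VV}{{\rm V}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\AD}{{\rm AD}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\BMM}{{\sf BMM}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\Pmax}{\mathbb{P}_{max}}

\title{A short proof of the $\Sigma_1$-club property of $\omega_1$}
\author{Claude}
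\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke proved that each of four large cardinal assumptions and forcing axioms yields homogeneous clubs for all colourings of finite sets of countable ordinals, in countably many colours, that are $\Sigma_1$-definable from $\omega_1$ and a real. We give a simpler proof of all four implications. We show that the parameter $\omega_1$ can be traded for a countable parameter, after which Silver indiscernibles form a homogeneous club. The argument needs neither mice with Woodin cardinals, nor the core model below a Woodin cardinal, nor iterations of the stationary tower, and it treats all exponents at once.
\end{abstract}

\maketitle

\section{Introduction}

The analogue of Ramsey's theorem fails at $\omega_1$, but the usual counterexamples depend on the Axiom of Choice. One may therefore hope that strong extensions of $\ZFC$ rule out counterexamples with simple definitions. L\"ucke \cite{L} confirmed this in a strong form, using the following notions.

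\begin{definition}
Let $k<\omega$, $\alpha<\omega_1$ and $z\in\HH{\omega_1}$. A function $c:[\omega_1]^k\longrightarrow\alpha$ is a \emph{$\Sigma_1(z)$-partition} if there is a $\Sigma_1$-formula $\varphi$ such that, for each $s\in[\omega_1]^k$, the only set $y$ satisfying $\varphi(s,y,\omega_1,z)$ is $c(s)$. The cardinal $\omega_1$ has the \emph{$\mathbf{\Sigma}_1$-club property} if for all such $k$, $\alpha$, $z$ and $c$, there is a club $C\subseteq\omega_1$ such that $c$ is constant on $[C]^k$.
\end{definition}

By intersecting countably many clubs, one gets the same conclusion for colourings of $[\omega_1]^{<\omega}$. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 5.1]{L}}]\label{thm:main}
Each of the following statements implies that $\omega_1$ has the $\mathbf{\Sigma}_1$-club property.
\begin{enumerate}[label=\upshape(\roman*)]
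\item Some Woodin cardinal lies below a measurable cardinal.
\item The cardinal $\omega_1$ carries a precipitous ideal and a measurable cardinal exists.
\item The nonstationary ideal on $\omega_1$ is precipitous and Bounded Martin's Maximum $\BMM$ holds.
\item Woodin's axiom $(*)$.
\end{enumerate}
\end{theorem}

The proof in \cite{L} first reduces the theorem to colourings of single ordinals by an induction on the exponent. For (i)--(iii), it then appeals to the work of L\"ucke, Schindler and Schlicht \cite{LSS} on generic iterations. Cases (i) and (iii) pass through the mice $M_1^\#(A)$ for $A\subseteq\omega_1$ and through iterations of the stationary tower. In case (iii), obtaining these mice takes the core model below a Woodin cardinal and an unpublished theorem of Woodin (see \cite[Theorem 2.1]{LSS}). Iterability is reduced to a lemma of Woodin by means of a two-dimensional system of embeddings (see \cite[Lemma 3.2]{LSS}).

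We avoid these steps by aiming at a different statement. Say that $c:[\omega_1]^k\longrightarrow\alpha$ is \emph{$\Sigma_1$ in a countable parameter} if there are a $\Sigma_1$-formula $\psi$ and $p\in\HH{\omega_1}$ with
\[
c(s)=\xi ~\Longleftrightarrow~ \psi(s,\xi,p)
\]
for all $s\in[\omega_1]^k$ and $\xi<\alpha$. The point is that $\omega_1$ is no longer a parameter.

\begin{theorem}\label{thm:elim}
Each of the statements {\rm(i)--(iv)} implies that every $\Sigma_1(z)$-partition with $z\in\HH{\omega_1}$ is $\Sigma_1$ in a countable parameter.
\end{theorem}

By Shoenfield absoluteness, such a colouring is definable in $\LL[x]$ for a real $x$, and hence a tail of the countable $x$-indiscernibles is homogeneous for it, whatever the exponent. For (i)--(iii), the new parameter is a countable model that can be iterated by a precipitous ideal. This model only has to believe that every finite set has \emph{at least one} colour, because uniqueness of colours is used in $\VV$ alone. We can therefore look for it in a $\sigma$-closed forcing extension, and one construction covers all three cases. Its iterability is proved directly, from the same absoluteness lemma that yields homogeneity.

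The ingredients have well-known sources. Stretching a countable model to reach $\omega_1$ and then applying $\Sigma_1$-upwards absoluteness is the method of \cite{LSS} and \cite{L}. The proof of Proposition \ref{prop:iterable} is Gaifman's argument for iterated ultrapowers (see \cite[Theorem 19.7]{J}), which Woodin adapted to generic iterations in \cite[Lemma 3.10]{W}. Sharps are used to obtain generic iterability in \cite[Chapter 3]{W} and, in connection with $\BMM$, by Claverie and Schindler \cite{CS}. Welch \cite[Section 1]{We} showed that $\Sigma_1$-singletons at a stably measurable cardinal are constructible from bounded sets, which is an analogue of Theorem \ref{thm:elim}. Case (iv) already has a short proof in \cite{L}. We keep its homogeneity argument and follow it with Solovay's game. Apart from textbook material, the results used without proof are those listed in Fact \ref{fact:inputs}.

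Section \ref{sec:tall} contains the absoluteness lemma and its application to homogeneity. Section \ref{sec:iterations} proves iterability. Both theorems are derived in Section \ref{sec:elim}, and Section \ref{sec:questions} records a question suggested by the proof.

\section{Tall models}\label{sec:tall}

The symbol $\omega_1$ without a superscript refers to $\VV$, unless it occurs in a statement evaluated in another model.

\begin{definition}
A \emph{tall model} is a transitive model $W$ of $\ZFC$ with $\omega_1\subseteq W\subseteq\HH{\omega_1}$.
\end{definition}

Recall the following form of Shoenfield's theorem: if $M$ is a transitive model of $\ZFC$ with $\omega_1\subseteq M$, then $\Sigma_1$-formulas with parameters in $\HH{\omega_1}^M$ are absolute between $M$ and $\VV$ (see \cite[Theorem 25.20 and Lemma 25.25]{J}). Such statements are $\Sigma^1_2$ in codes for their parameters. The hypothesis $\omega_1\subseteq M$ suffices because each branch of the Shoenfield tree uses only boundedly many countable ordinals.

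\begin{lemma}\label{lem:abs}
For every $\Sigma_1$-formula $\psi(\vec v)$, there is a formula $\psi^*(\vec v)$ such that
\[
\psi(\vec p\,) ~\Longleftrightarrow~ W\models\psi^*(\vec p\,)
\]
holds for all tall models $W$ and all $\vec p\in W$.
\end{lemma}

\begin{proof}
Let $\psi^*(\vec p\,)$ say that $\Col{\omega}{\tc{\{\vec p\,\}}}$ forces $\psi(\vec p\,)$. This partial order has only countably many subsets in $W$, so each of its conditions belongs to a $W$-generic filter $g$. For every such $g$, Shoenfield's theorem shows that $\psi(\vec p\,)$ holds in $W[g]$ if and only if it holds in $\VV$. Now apply the forcing theorem.
\end{proof}

We need the basic properties of Silver indiscernibles (see \cite[Chapter 18]{J} or \cite[Section 9]{K}).

\begin{fact}\label{fact:silver}
Let $A$ be a set of ordinals. If there is a measurable cardinal above $\sup(A)$, then $A^\#$ exists. If $A^\#$ exists, then there is a closed unbounded class $J_A$ of ordinals such that for all $\iota\in J_A$:
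\begin{enumerate}[label=\upshape(\alph*)]
\item $A\in\LL_\iota[A]\prec\LL[A]$.
\item The elements of $J_A\setminus\iota$ are indiscernible in $\LL[A]$ for formulas with parameters in $\LL_\iota[A]$.
\end{enumerate}
If, in addition, $A\subseteq\omega$, then $J_A\cap\omega_1$ is unbounded in $\omega_1$.
\end{fact}

\begin{lemma}\label{lem:hom}
Assume that every real has a sharp. If $\alpha<\omega_1$ and $c:[\omega_1]^k\longrightarrow\alpha$ is $\Sigma_1$ in a countable parameter, then $c$ has a homogeneous club.
\end{lemma}

\begin{proof}
Let $\psi$ and $p$ define $c$, let $x\subseteq\omega$ code $p$, and pick $\iota\in J_x\cap\omega_1$ with $\alpha,p\in\LL_\iota[x]$. Since $\LL_{\omega_1}[x]\prec\LL[x]$ is tall, Lemma \ref{lem:abs} shows that
\[
c(s)=\xi ~\Longleftrightarrow~ \LL[x]\models\psi^*(s,\xi,p)
\]
for all $s\in[\omega_1]^k$ and $\xi<\alpha$. By Fact \ref{fact:silver}(b), the club $J_x\cap[\iota,\omega_1)$ is homogeneous.
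\end{proof}

Indiscernibles also provide tall copies of larger models.

\begin{lemma}\label{lem:copy}
If $A$ is a set of ordinals, $A^\#$ exists and $p\in\HH{\omega_1}\cap\LL[A]$, then there is a tall model $W$ with $p\in W$ and $\langle W,\in,p\rangle\equiv\langle\LL[A],\in,p\rangle$.
\end{lemma}

\begin{proof}
Let $\langle\iota_\beta\mid\beta\leq\omega_1\rangle$ list consecutive elements of $J_A$, with $p\in\LL_{\iota_0}[A]$. Let $X$ consist of the elements of $\LL_{\iota_{\omega_1}}[A]$ that are definable there from $A$, elements of $\tc{\{p\}}$ and ordinals $\iota_\beta$ with $\beta<\omega_1$. Then $X\prec\LL[A]$.

Suppose that $\beta<\omega_1$ and $y\in X\cap\LL_{\iota_\beta}[A]$. By Fact \ref{fact:silver}(b), the indiscernibles $\geq\iota_\beta$ in a definition of $y$ can be replaced by $\iota_\beta,\ldots,\iota_{\beta+n}$ for some $n<\omega$. Hence $X\cap\LL_{\iota_\beta}[A]$ is countable. It follows that every element of the transitive collapse $W$ of $X$ is countable. Since $W$ has uncountably many ordinals, it is tall. Finally, the collapse fixes $p$.
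\end{proof}

\section{Generic iterations}\label{sec:iterations}

All ideals on $\omega_1$ are assumed to be proper and countably complete, and to contain all singletons. Let $\ZFC^-$ be set theory without the power set axiom, formulated with Collection and the well-ordering principle. Let $N$ be a transitive model of $\ZFC^-$ in which $\POT{\omega_1}$ exists and $I$ is an ideal on $\omega_1$. An $N$-generic filter on the $I$-positive sets gives rise to a \emph{generic ultrapower} of $\langle N,I\rangle$, formed with the functions in $N$. If it is well-founded, we obtain an elementary embedding into a transitive model that has critical point $\omega_1^N$ and fixes $\HH{\omega_1}^N$ pointwise. Recall that an ideal is \emph{precipitous} if the generic ultrapower of the universe is forced to be well-founded.

An \emph{iteration} of $\langle N,I\rangle$ of length $\gamma$ consists of transitive models $N_\beta$ and commuting elementary embeddings $j_{\beta,\delta}:N_\beta\longrightarrow N_\delta$ for $\beta\leq\delta<\gamma$. Here $N_0=N$, each $j_{\beta,\beta+1}$ is a generic ultrapower embedding of $\langle N_\beta,j_{0,\beta}(I)\rangle$, and direct limits are taken at limit stages. Being an iteration is a $\Sigma_1$-property, since it is witnessed by the generic filters and the collapsing isomorphisms.

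We call $\langle N,I\rangle$ \emph{iterable} if $N$ is countable and, for every iteration of countable length, every candidate for the next model is well-founded. The candidates are the generic ultrapowers of the last model, or the direct limit if there is no last model.

\begin{lemma}\label{lem:stretch}
If $\langle N,I\rangle$ is iterable, then each of its iterations of countable length extends to one of length $\omega_1+1$. In such an extension, $\omega_1^{N_{\omega_1}}=\sup_{\beta<\omega_1}\omega_1^{N_\beta}=\omega_1$.
\end{lemma}

\begin{proof}
The models with countable index are countable, so generic filters exist at every step. The final direct limit is well-founded because each of its countable subsets comes from a single $N_\beta$. For $\beta<\omega_1$, the ordinals $\omega_1^{N_\beta}$ are countable and strictly increasing. Every ordinal below $\omega_1^{N_{\omega_1}}$ has the form $j_{\beta,\omega_1}(\zeta)$ with $\zeta<\omega_1^{N_\beta}$, and is therefore equal to $\zeta$.
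\end{proof}

\begin{proposition}\label{prop:iterable}
Let $W$ be a tall model in which $I$ is a precipitous ideal on $\omega_1$. Then $\langle\HH{\theta}^W,I\rangle$ is iterable whenever $W\models$ ``$\theta$ is a regular cardinal above $2^{\omega_1}$''.
\end{proposition}

\begin{proof}
Throughout, $\theta$ ranges over such cardinals. We begin with two observations on iterations of $\langle W,I\rangle$ of countable length.

First, every model $W_\beta$ in such an iteration is tall. It contains all countable ordinals, since $W$ embeds into it, and its elements are countable by induction on $\beta$. Indeed, in an ultrapower of $W_\beta$, the members of $[f]$ are represented by functions from $\omega_1^{W_\beta}$ to $\{\emptyset\}\cup\bigcup{\rm ran}(f)$, and those in $W_\beta$ form an element of $W_\beta$. In a direct limit, the members of a set come from the members of its countably many preimages. Moreover, $j_{0,\beta}(I)$ is precipitous in the $\ZFC$-model $W_\beta$, so all generic ultrapowers of $W_\beta$ are well-founded.

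Second, $\HH{\theta}^W$ has the same generic filters as $W$, and it contains every function from $\omega_1^W$ to $\HH{\theta}^W$ that lies in $W$. By induction on the length, an iteration of $W$ therefore restricts to an iteration of $\HH{\theta}^W$ with models $j_{0,\beta}(\HH{\theta}^W)$. Conversely, the filters of an iteration of $\HH{\theta}^W$ of length $\gamma$ generate an iteration of $W$ that restricts to it, unless they produce an ill-founded direct limit at a stage below $\gamma$.

It thus suffices to show that iterations of $\langle W,I\rangle$ of countable limit length have well-founded direct limits. Given a countable limit ordinal $\gamma$ and an ordinal $\xi\in M$, call $\langle\gamma,\xi\rangle$ \emph{bad} for $\langle M,I\rangle$ if there are an iteration of $\langle M,I\rangle$ of length $\gamma$, indices $0=\beta_0\leq\beta_1\leq\ldots<\gamma$ and ordinals $\xi=\xi_0,\xi_1,\ldots$ with
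\[
\xi_{n+1}<j_{\beta_n,\beta_{n+1}}(\xi_n)\quad\text{for all $n<\omega$.}
\]
This says that the direct limit is ill-founded below the image of $\xi$. Every ordinal $\zeta$ of an iterate $W_\beta$ belongs to $W$ and satisfies $\zeta\leq j_{0,\beta}(\zeta)$. Hence any iteration of $\langle W,I\rangle$ of length $\gamma$ with an ill-founded limit yields a bad pair with first coordinate $\gamma$.

\begin{claim*}
The statement ``$\langle\gamma,\xi\rangle$ is the lexicographically least bad pair for $\langle W,I\rangle$'' is expressible in $W$ by a formula in $\gamma$, $\xi$ and $I$. The same formula works for all $W$ and $I$ as in the proposition.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use the second observation. A pair $\langle\gamma,\xi\rangle$ that is bad for $W$ is bad for $\HH{\theta}^W$ whenever $\theta>\xi$. If it is bad for some $\HH{\theta}^W$, then either it is bad for $W$, or $W$ has a bad pair with a smaller first coordinate. So the least bad pair for $W$ is the least pair that is bad for some $\HH{\theta}^W$. Being bad for $\langle\HH{\theta}^W,I\rangle$ is a $\Sigma_1$-statement about the elements $\gamma$, $\xi$, $\HH{\theta}^W$ and $I$ of $W$, and Lemma \ref{lem:abs} applies.
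\end{proof}

Suppose that there is a bad pair for $\langle W,I\rangle$. Let $\langle\gamma,\xi\rangle$ be the least one, fix witnesses as above, and set $j=j_{0,\beta_1}$. By the claim and elementarity, $\langle j(\gamma),j(\xi)\rangle$ is the least bad pair for $\langle W_{\beta_1},j(I)\rangle$. But the part of the iteration from $\beta_1$ onwards has some limit length $\gamma'\leq\gamma\leq j(\gamma)$, and it shows that $\langle\gamma',\xi_1\rangle$ is bad for $\langle W_{\beta_1},j(I)\rangle$. Since $\xi_1<j(\xi)$, this is a contradiction.
\end{proof}

\section{Elimination of the parameter $\omega_1$}\label{sec:elim}

Recall that $(*)$ implies that $\AD$ holds in $\LL(\RRR)$ and that $\POT{\omega_1}\subseteq\LL(\RRR)[G]$ for some filter $G$ that is $\Pmax$-generic over $\LL(\RRR)$. We use the following published results.

\begin{fact}\label{fact:inputs}
\begin{enumerate}[label=\upshape(\alph*)]
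\item If $\delta$ is a Woodin cardinal, then $\Col{\omega_1}{{<}\delta}$ forces that there is a precipitous ideal on $\omega_1$ {\rm(}see \cite[Section 2.6]{W}; this refines a theorem of \cite{FMS}{\rm)}.
\item $\BMM$ implies that every set of ordinals has a sharp {\rm(}Schindler \cite[Theorem 1.3]{S}{\rm)}.
\item Assume that $\AD$ holds in $\LL(\RRR)$. Then every real has a sharp {\rm(}see \cite{H}{\rm)}. Moreover, $\Pmax$ is homogeneous, so all its conditions force the same statements about elements of $\LL(\RRR)$ {\rm(}see \cite{La}{\rm)}.
\end{enumerate}
\end{fact}

Part (a) needs only a Woodin cardinal, which by \cite[Corollary 5.3]{L} does not suffice for Theorem \ref{thm:main}. Part (b) is also one of the inputs of \cite[Theorem 2.1]{LSS}.

For the rest of this section, fix $z\in\HH{\omega_1}$, $\alpha<\omega_1$ and a $\Sigma_1(z)$-partition $c:[\omega_1]^k\longrightarrow\alpha$ with defining formula $\varphi$. Let $\Phi$ be the following statement about $\alpha$ and $z$:
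\[
\alpha,z\in\HH{\omega_1} ~\wedge~ \forall s\in[\omega_1]^k ~\exists\xi<\alpha ~\varphi(s,\xi,\omega_1,z).
\]
When $\Phi$ is evaluated in a model, $\omega_1$ denotes the first uncountable cardinal of that model. The statement $\Phi$ is true, and by $\Sigma_1$-reflection, all its instances have witnesses in $\HH{\omega_2}$.

\begin{lemma}\label{lem:define}
If there is an iterable pair $\langle N,I\rangle$ with $\alpha,z\in N\models\Phi$, then $c$ is $\Sigma_1$ in a countable parameter.
\end{lemma}

\begin{proof}
Given $s\in[\omega_1]^k$ and $\xi<\alpha$, we show that $c(s)=\xi$ is equivalent to the following statement, which is $\Sigma_1$ in $s$, $\xi$ and $\langle N,I,z\rangle$:
\begin{quote}
Some iteration of $\langle N,I\rangle$ of countable length has a last model $N_\beta$ with $s\subseteq\omega_1^{N_\beta}$ and $N_\beta\models\varphi(s,\xi,\omega_1^{N_\beta},z)$.
\end{quote}
Given such an iteration, extend it using Lemma \ref{lem:stretch}. The map $j_{\beta,\omega_1}$ fixes $s$, $\xi$ and $z$, and it sends $\omega_1^{N_\beta}$ to $\omega_1$. Hence $\varphi(s,\xi,\omega_1,z)$ holds in $N_{\omega_1}$ and, by upwards absoluteness, in $\VV$. This means that $c(s)=\xi$.

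Conversely, Lemma \ref{lem:stretch} provides an iterate $N_\beta$ with $\beta<\omega_1$ and $s\subseteq\omega_1^{N_\beta}$. Since $N_\beta\models\Phi$, the displayed statement holds for some $\xi'<\alpha$. By the previous paragraph, $\xi'=c(s)$.
\end{proof}

The next lemma uses only $\Phi$ and not the uniqueness of colours. In particular, it can be applied in any generic extension that satisfies $\Phi$.

\begin{lemma}\label{lem:exists}
Assume that $\Phi$ holds, that there is a precipitous ideal on $\omega_1$, and that every subset of the cardinal $2^{\omega_1}$ has a sharp. Then there is an iterable pair $\langle N,I\rangle$ with $\alpha,z\in N\models\Phi$.
\end{lemma}

\begin{proof}
Let $I_0$ be a precipitous ideal on $\omega_1$, and choose $A\subseteq 2^{\omega_1}$ with $\HH{\omega_2}\cup\{I_0\}\subseteq\LL[A]$. Then $\Phi$ holds in $\LL[A]$. Moreover, $I_0$ is precipitous in $\LL[A]$: a $\VV$-generic filter on the $I_0$-positive sets is also $\LL[A]$-generic, and the resulting ultrapower of $\LL[A]$ embeds into that of $\VV$, so no condition forces it to be ill-founded.

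Lemma \ref{lem:copy}, applied to $p=\langle\alpha,z\rangle$, yields a tall model $W$ of $\Phi$ in which some $I$ is a precipitous ideal on $\omega_1$. Set $N=\HH{(2^{\omega_1})^+}^W$. Then $N\models\Phi$ by $\Sigma_1$-reflection in $W$, and $\langle N,I\rangle$ is iterable by Proposition \ref{prop:iterable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim} in cases {\rm(i)--(iii)}]
By Lemma \ref{lem:define}, it suffices to find an iterable pair satisfying $\Phi$. In cases (ii) and (iii), Lemma \ref{lem:exists} provides one, since the required sharps exist by Fact \ref{fact:silver} and Fact \ref{fact:inputs}(b), respectively.

In case (i), let $\delta$ be a Woodin cardinal below a measurable cardinal, and let $G$ be $\Col{\omega_1}{{<}\delta}$-generic over $\VV$. The forcing is $\sigma$-closed, so $\HH{\omega_1}$ is unchanged, and $\Phi$ holds in $\VV[G]$ by upwards absoluteness. In $\VV[G]$, there is a precipitous ideal on $\omega_1$ by Fact \ref{fact:inputs}(a), and there is a measurable cardinal by the L\'evy--Solovay theorem. Lemma \ref{lem:exists} therefore gives a suitable pair in $\VV[G]$. This pair is hereditarily countable, so it belongs to $\HH{\omega_1}^\VV$. It is iterable in $\VV$, because a counterexample in $\VV$ would remain one in $\VV[G]$.
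\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim} in case {\rm(iv)}]
Let $G$ witness $(*)$. Since $\HH{\omega_2}\subseteq\LL(\RRR)[G]$, the formula $\varphi$ defines $c$ in $\LL(\RRR)[G]$. Its parameters lie in $\LL(\RRR)$, so $c\in\LL(\RRR)$ by homogeneity. The following game is therefore determined. Player I produces a real $u$ and Player II produces a real $v$, one digit at a time. If $u$ is not in the set $\WO$ of codes for countable ordinals, then II wins. If $u$ codes the ordinal $\beta$, then II wins exactly when $v$ codes $c\restriction[\gamma]^k$ for some $\beta\leq\gamma<\omega_1$.

The reals produced by a winning strategy for I would form an analytic subset of $\WO$. By boundedness, they would all code ordinals below some $\gamma<\omega_1$, and II could defeat the strategy by playing a code for $c\restriction[\gamma]^k$. Hence II has a winning strategy $\tau$. Now $c(s)=\xi$ holds if and only if there is $u\in\WO$ such that the response of $\tau$ to $u$ codes a function that sends $s$ to $\xi$. This statement is $\Sigma_1$ in $s$, $\xi$ and $\tau$.
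\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each of the four cases, every real has a sharp by Facts \ref{fact:silver} and \ref{fact:inputs}. Combine Theorem \ref{thm:elim} with Lemma \ref{lem:hom}.
\end{proof}

\section{Open questions}\label{sec:questions}

Lemmas \ref{lem:hom}, \ref{lem:define} and \ref{lem:exists} derive the $\mathbf{\Sigma}_1$-club property from an arbitrary precipitous ideal on $\omega_1$ together with sharps for subsets of $2^{\omega_1}$. In case (iii), the forcing axiom serves only to supply these sharps, and the nonstationary ideal plays no special role. We do not know whether a fuller use of the axiom makes the ideal unnecessary.

\begin{question}
Does $\BMM$ alone imply that $\omega_1$ has the $\mathbf{\Sigma}_1$-club property?
\end{question}

\end{document}
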